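\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Un}{\mathcal{U}_n}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf A Determinantal Proof of the Limiting Singular Value
Distribution of Restrictions of Unitary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Farrell's theorem on the almost sure limiting
singular value distribution of random submatrices of discrete Fourier
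transform (DFT) matrices and Haar unitary matrices. It rests on one second
moment bound for a characteristic polynomial and on the maximum principle.
\end{abstract}

\section{Introduction}

Placing mass $1/n$ at each eigenvalue of an $n\times n$ Hermitian matrix
gives its \emph{empirical distribution}. For many random matrices this
measure has a deterministic limit. Wigner~\cite{Wig55} found the limit for
symmetric matrices with independent entries by counting terms in traces of
powers, and Mar\v{c}enko and Pastur~\cite{MP67} found it for sample
covariance matrices by studying the resolvent.

Here we consider submatrices of a unitary matrix $V_n$, which is either the
$n\times n$ DFT matrix or a random unitary matrix with Haar distribution.
Delete each column with probability $p$ and each row with probability $q$,
all independently. Farrell~\cite{Far10} showed that the empirical
distribution of the squared singular values of the remaining matrix
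converges almost surely to
\begin{equation}\label{law}
\nu_{p,q}=\frac{1}{1-\max(p,q)}\left(
\frac{\sqrt{(x-r_-)(r_+-x)}}{2\pi x(1-x)}\,\one_{(r_-,r_+)}(x)\,dx
+\max(0,1-p-q)\,\delta_1\right),
\end{equation}
where
\begin{equation}\label{edges}
r_\pm=\left(\sqrt{p(1-q)}\pm\sqrt{q(1-p)}\right)^2 .
\end{equation}
The precise statement is Theorem~\ref{main}, and our purpose is to prove it
simply.

The measure~\eqref{law} is Wachter's MANOVA law~\cite{Wac80}. In the Haar
case it can be reached through the Jacobi ensemble~\cite{Col05}, but the DFT
case has no such exact description. Farrell's proof uses the resolvent, and
controls its quadratic forms by a series expansion and a count of index
patterns. Tulino, Caire, Shamai and Verd\'u~\cite{TCSV10} established
asymptotic freeness for random diagonal matrices and their DFT conjugates,
and Anderson and Farrell~\cite{AF14} extended this to complex Hadamard
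matrices by a combinatorial estimate. The closest argument to ours, and the
most direct earlier one that we know, is due to Kunisky~\cite{Kun23}. He
shows that for two projections $P$ and $R$ with normalized traces near
$1-p$ and $1-q$, it suffices to control the traces of powers of
\[
M=\big(P-(1-p)I\big)\big(R-(1-q)I\big).
\]
He bounds these traces combinatorially, identifies the limit by free
probability, and obtains convergence in probability.

We also work with $M$, but we replace its traces by $\det(I-wM)$. The
counting in a trace expansion is needed because indices repeat, and in a
determinant they do not. The coefficients of $\det(I-wM)$ are therefore sums
of orthogonal terms, and Hadamard's inequality bounds them uniformly in $n$.
This upper bound is the only estimate we need on $M$, since the maximum
principle turns it into an exact equation for the limit. The proof treats
the DFT and Haar cases together and gives almost sure convergence directly.
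It uses no free probability, no enumeration of index patterns and no
resolvent estimates.

Some of the ingredients have precedents. Orthogonality of the terms in a
determinant was used for matrices with independent entries by Basak and
Zeitouni~\cite{BZ20} and by Bordenave, Chafa\"i and
Garc\'ia-Zelada~\cite{BCG22}, whose tightness lemma is the model for
Lemma~\ref{bound}. Han and Song~\cite{HS26} use second moments of
determinants to find spectral measures of non-Hermitian matrices with
independent entries. Expansions in minors also underlie the finite free
convolutions of~\cite{MSS22}. The factorization in Lemma~\ref{factor} is in
the spirit of Haagerup's treatment~\cite{Haa97} of Voiculescu's
$S$-transform. To our knowledge, the combination of these ideas with the
maximum principle is a new route to~\eqref{law}.

\subsection{Notation}

We write $F_n$ for the DFT matrix, with entries
$n^{-1/2}e^{-2\pi i(j-1)(k-1)/n}$, and $\Un$ for a Haar distributed
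$n\times n$ unitary matrix. The symbol $V_n$ stands for either one. If
$K,L\subset\{1,\dots,n\}$, then $A_{KL}$ is the submatrix of $A$ with rows
in $K$ and columns in $L$. The trace $\Tr$ is not normalized. We drop the
subscript $n$ when the dimension is fixed, and we set
\[
a=1-p,\qquad b=1-q .
\]

\begin{definition}\label{model}
The random set $T_n\subset\{1,\dots,n\}$ contains each index with
probability $a$, and the random set $\Omega_n$ contains each index with
probability $b$. These $2n$ choices and $V_n$ are mutually independent.
Let $P_n$ and $Q_n$ be the diagonal projections onto the coordinates in
$T_n$ and $\Omega_n$, and let
\[
R_n=V_n^*Q_nV_n .
\]
We denote by $\mu_n$ the empirical distribution of $P_nR_nP_n$, a
probability measure on $[0,1]$.
\end{definition}

\begin{note}
As in~\cite{Far10}, we take $p,q\in(0,1)$. (If one of them is $1$ the
submatrix is empty; otherwise, if one of them is $0$, all its singular
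values equal $1$.) We assume nothing about the dependence between different
dimensions $n$. Logarithms and square roots are principal values.
\end{note}

\section{The Characteristic Polynomial and the $\eta$ Transform}

Let $\mu$ be a probability measure on $[0,1]$. Its
$\eta$-transform~\cite{TV04} and its Stieltjes transform are
\[
\eta(z)=\int\frac{d\mu(x)}{1+zx},\qquad m(u)=\int\frac{d\mu(x)}{x-u}.
\]
They are analytic for $z\notin(-\infty,-1]$ and $u\notin[0,1]$
respectively, and $\eta(-1/u)=-u\,m(u)$. We use the Stieltjes inversion
formula~\cite[Section~2.4]{AGZ09} in the following form. If $m$ extends
continuously from the upper half-plane $\C^+$ to an open subset of $\R$,
then on that subset $\mu$ has density $\frac1\pi\Im m(x+i0)$. Also, by
dominated convergence,
\begin{equation}\label{atom}
\mu(\{t\})=\lim_{\epsilon\downarrow0}\,(-i\epsilon)\,m(t+i\epsilon),
\qquad t\in\R .
\end{equation}

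The goal of this section is Proposition~\ref{eta}, a quadratic equation for
the $\eta$-transform of every limit point of $(\mu_n)$. We obtain it from
the polynomial
\[
D_n(w)=\det\big(I-w(P_n-aI)(R_n-bI)\big).
\]
The first lemma is the only place where the two choices of $V_n$ differ.

\begin{lemma}\label{minor}
If $|K|=|L|=k\geq1$, then $\E|\det V_{KL}|^4\leq(3k/n)^{2k}$.
\end{lemma}

\begin{proof}
Let $X_j=\sum_{l\in L}|V_{jl}|^2$. Hadamard's inequality and the
arithmetic-geometric mean inequality give
\[
|\det V_{KL}|^4\leq\prod_{j\in K}X_j^2\leq\frac1k\sum_{j\in K}X_j^{2k}.
\]
In the DFT case $X_j=k/n$, and we are done. In the Haar case each row is
distributed as $g/\|g\|$, where $g$ is a standard Gaussian vector in $\C^n$.
This direction is independent of $\|g\|$, and the variables $\|g\|^2$ and
$\sum_{l\in L}|g_l|^2$ have Gamma distributions with shapes $n$ and $k$. So
\[
\E X_j^{2k}
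=\frac{\E\big(\sum_{l\in L}|g_l|^2\big)^{2k}}{\E\|g\|^{4k}}
=\prod_{t=0}^{2k-1}\frac{k+t}{n+t}\leq\Big(\frac{3k}{n}\Big)^{2k}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{bound}
For every $n$, we have $\E\max_{|w|\leq1/3}|D_n(w)|\leq4$.
\end{lemma}

\begin{proof}
Write $D_n(w)=\sum_{k=0}^nc_k(-w)^k$. Then $c_0=1$, and $c_k$ is the sum of
the principal $k\times k$ minors of $(P-aI)V^*(Q-bI)V$. Set
\[
\xi_L=\prod_{l\in L}(P_{ll}-a),\qquad \zeta_K=\prod_{j\in K}(Q_{jj}-b).
\]
Since $P-aI$ and $Q-bI$ are diagonal, the Cauchy--Binet formula gives
\[
c_k=\sum_{|K|=|L|=k}\xi_L\,\zeta_K\,|\det V_{KL}|^2 .
\]
The $2n$ variables $P_{ll}-a$ and $Q_{jj}-b$ are independent and centered,
with variances at most $1/4$. Hence the products $\xi_L\zeta_K$ are
orthogonal in $L^2$, with second moments at most $16^{-k}$. They are also
independent of $V$. By Lemma~\ref{minor} and $\binom nk\leq(en/k)^k$, for
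$k\geq1$,
\[
\E c_k^2\leq16^{-k}\sum_{|K|=|L|=k}\E|\det V_{KL}|^4
\leq16^{-k}\binom nk^2\Big(\frac{3k}{n}\Big)^{2k}
\leq\Big(\frac{3e}{4}\Big)^{2k}.
\]
Therefore
\[
\E\max_{|w|\leq1/3}|D_n(w)|\leq\sum_{k=0}^n3^{-k}\,\E|c_k|
\leq\sum_{k=0}^\infty\Big(\frac e4\Big)^k<4 .\qedhere
\]
\end{proof}

Next we relate $D_n$ to the eigenvalues of $P_nR_nP_n$. For complex $s$ with
$|s|<\min(a,b)$, define
\begin{equation}\label{zw}
z(s)=-\frac{s(1+s)}{(a+s)(b+s)},\qquad w(s)=\frac{s}{ab(1+s)} .
\end{equation}

\begin{lemma}\label{factor}
For $|s|<\min(a,b)$,
\[
(1+s)^nD_n(w(s))
=\Big(1+\frac sa\Big)^{\Tr P_n}\Big(1+\frac sb\Big)^{\Tr R_n}
\det\big(I+z(s)P_nR_nP_n\big).
\]
\end{lemma}

\begin{proof}
Using $P^2=P$, $R^2=R$ and $s^2+z(s)(a+s)(b+s)=-s$, we have
\begin{align*}
&\Big(I+\frac saP\Big)\big(I+z(s)PR\big)\Big(I+\frac sbR\Big)\\
&\qquad=I+\frac saP+\frac sbR+\frac{s^2+z(s)(a+s)(b+s)}{ab}\,PR\\
&\qquad=(1+s)I-\frac{s}{ab}(P-aI)(R-bI).
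\end{align*}
Take determinants, and note that
$\det(I+zPR)=\det(I+zP\cdot PR)=\det(I+zPRP)$.
\end{proof}

\begin{proposition}\label{eta}
Almost surely, the $\eta$-transform of every weak limit point $\mu$ of
$(\mu_n)$ satisfies, for all $z$ in a neighborhood of $0$,
\begin{equation}\label{quadratic}
\eta(z)\big(1-\eta(z)\big)=z\big(\eta(z)-p\big)\big(\eta(z)-q\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{bound} and Markov's inequality, $\max_{|w|\leq1/3}|D_n(w)|$
exceeds $n^2$ with probability at most $4n^{-2}$. By Hoeffding's inequality,
$\Prob(\,||T_n|-an|>n^{3/4})\leq2e^{-2\sqrt n}$, and likewise for
$\Omega_n$. The Borel--Cantelli lemma shows that, almost surely,
\begin{equation}\label{event}
\frac{\Tr P_n}{n}\to a,\qquad\frac{\Tr R_n}{n}\to b,\qquad
\max_{|w|\leq1/3}|D_n(w)|\leq n^2\ \text{ for all large }n .
\end{equation}
Fix a realization for which~\eqref{event} holds. The rest of the argument is
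deterministic.

Let $\mu_n\to\mu$ weakly along a subsequence. Choose an open disc about $0$
on which $|s|<\min(a,b)$, $|z(s)|<1$ and $|w(s)|\leq1/3$. The function
\[
h(s)=a\log\Big(1+\frac sa\Big)+b\log\Big(1+\frac sb\Big)-\log(1+s)
+\int\log\big(1+z(s)x\big)\,d\mu(x)
\]
is analytic on this disc, and $h(0)=0$. Since $x\mapsto\log|1+z(s)x|$ is
continuous on $[0,1]$, Lemma~\ref{factor} and~\eqref{event} give, along the
subsequence,
\[
\Re h(s)=\lim\frac1n\log|D_n(w(s))|\leq0 .
\]
Thus $\Re h$ attains its maximum at the center of the disc. By the maximum
principle, $h$ is identically zero.

It remains to differentiate. For $s\neq0$, logarithmic differentiation
of~\eqref{zw} gives
\[
s\,\frac{z'(s)}{z(s)}=1+\frac{s}{1+s}-\frac{s}{a+s}-\frac{s}{b+s}
=\frac{a}{a+s}+\frac{b}{b+s}-\frac{1}{1+s},
\]
which is the derivative of the first three terms of $h$. The derivative of
the last term is $\frac{z'(s)}{z(s)}\big(1-\eta(z(s))\big)$. Hence
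\[
0=h'(s)=\frac{z'(s)}{z(s)}\Big(1+s-\eta(z(s))\Big).
\]
Because $z'(0)=-1/(ab)\neq0$, it follows that $\eta(z(s))=1+s$ for all small
$s$, and that the values $z(s)$ cover a neighborhood of $0$. Substituting
$s=\eta-1$ in $z\,(a+s)(b+s)=-s(1+s)$ yields~\eqref{quadratic}.
\end{proof}

\section{Limiting Empirical Distributions}

\begin{theorem}[Farrell, \cite{Far10}]\label{main}
Let $V_n$ be $F_n$ or $\Un$, and let $\Omega_n$ and $T_n$ be as in
Definition~\ref{model}. Put $B_n=(V_n)_{\Omega_nT_n}$ and
$d_n=\min(|\Omega_n|,|T_n|)$, and let $\nu_n$ be the empirical distribution
of the $d_n$ largest eigenvalues of $B_nB_n^*$. Then, almost surely, $\nu_n$
converges weakly to the measure $\nu_{p,q}$ given by~\eqref{law}
and~\eqref{edges}.
\end{theorem}

Before giving the proof, we comment on the scope of the argument. The
convergence of $\mu_n$ depends only on~\eqref{event}, and the radius $1/3$
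there could be any positive number. In particular, $V_n$ may be any sequence
of deterministic unitary matrices whose entries have modulus at most
$C/\sqrt n$, such as normalized Hadamard matrices. Lemma~\ref{minor} then
holds with $C^2$ in place of $3$, and Lemma~\ref{bound} holds with radius
$C^{-2}$.

One may also take $R_n$ to be a deterministic orthogonal projection such
that the entries of $R_n-bI$ have modulus at most $C/\sqrt n$. Then
$c_k=\sum_{|L|=k}\xi_L\det(R_n-bI)_{LL}$, and Hadamard's inequality gives
$\E c_k^2\leq\binom nk(C^2k/n)^k\leq(eC^2)^k$. So Lemma~\ref{bound} holds
with radius $1/(3C)$, and $\mu_n$ has the same almost sure limit as below.
This is the setting of the conjecture of Haikin, Zamir and
Gavish~\cite{HZG17} on random subsets of tight frames. There,
Kunisky~\cite{Kun23} proved convergence in probability under a somewhat
weaker hypothesis, following a special case in~\cite{MMP21}.

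\begin{proof}[Proof of Theorem~\ref{main}]
Fix a realization satisfying~\eqref{event}, and let $\mu$ be a weak limit
point of $(\mu_n)$. We solve~\eqref{quadratic} and apply Stieltjes
inversion.

Put $y=\eta(-1/u)=-u\,m(u)$. For large $|u|$, equation~\eqref{quadratic}
reads
\[
(u-1)y^2-(u-p-q)y-pq=0,
\]
and by analyticity this holds for all $u\in\C^+$. Since
$r_-+r_+=2(p+q-2pq)$ and $r_-r_+=(p-q)^2$, the discriminant is
\begin{equation}\label{disc}
(u-p-q)^2+4pq(u-1)=(u-r_-)(u-r_+).
\end{equation}
It is the square of $\sigma(u)=\sqrt{u-r_-}\,\sqrt{u-r_+}$, which is
analytic and nonzero on $\C^+$. Thus $2(u-1)y=u-p-q\pm\sigma(u)$, with one
sign throughout $\C^+$. As $u\to\infty$ we have $y\to1$ and
$\sigma(u)/u\to1$, so the sign is plus and
\begin{equation}\label{stieltjes}
m(u)=\frac{u-p-q+\sigma(u)}{2u(1-u)},\qquad u\in\C^+ .
\end{equation}

The function $\sigma$ extends continuously from $\C^+$ to $\R$. There it is
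nonpositive on $(-\infty,r_-]$, equal to $i\sqrt{(x-r_-)(r_+-x)}$ on
$[r_-,r_+]$, and nonnegative on $[r_+,\infty)$. Moreover $r_-\geq0$, and
$r_+\leq1$ by the Cauchy--Schwarz inequality. By the inversion formula, on
$\R\setminus\{0,1\}$ the measure $\mu$ has density
\[
\frac{\sqrt{(x-r_-)(r_+-x)}}{2\pi x(1-x)}\,\one_{(r_-,r_+)}(x).
\]
By~\eqref{disc}, $\sigma(0)=-|p-q|$ and $\sigma(1)=|1-p-q|$.
So~\eqref{atom} and~\eqref{stieltjes} give
\begin{align*}
\mu(\{0\})&=\frac{p+q+|p-q|}{2}=\max(p,q),\\
\mu(\{1\})&=\frac{1-p-q+|1-p-q|}{2}=\max(0,1-p-q).
\end{align*}
All limit points therefore coincide. The probability measures on $[0,1]$
form a weakly compact set, so the whole sequence converges:
\begin{equation}\label{full}
\mu_n\to\max(p,q)\,\delta_0+\big(1-\max(p,q)\big)\,\nu_{p,q}.
\end{equation}

Finally, $Q_nV_nP_n$ is the matrix $B_n$ padded with zero rows and columns,
and $P_nR_nP_n=(Q_nV_nP_n)^*(Q_nV_nP_n)$. Hence the eigenvalues of
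$P_nR_nP_n$ are the $d_n$ largest eigenvalues of $B_nB_n^*$ together with
$n-d_n$ zeros. That is,
\[
\mu_n=\Big(1-\frac{d_n}{n}\Big)\delta_0+\frac{d_n}{n}\,\nu_n .
\]
By~\eqref{event}, $d_n/n\to1-\max(p,q)>0$. Comparing with~\eqref{full}
gives $\nu_n\to\nu_{p,q}$.
\end{proof}

The statement for singular values follows by a change of variable.

\begin{corollary}
In the setting of Theorem~\ref{main}, almost surely the empirical
distribution of the $d_n$ singular values of $B_n$ converges weakly to
\[
\frac{1}{1-\max(p,q)}\left(
\frac{\sqrt{(x^2-r_-)(r_+-x^2)}}{\pi x(1-x^2)}\,
\one_{(\sqrt{r_-},\sqrt{r_+})}(x)\,dx+\max(0,1-p-q)\,\delta_1\right).
\]
\end{corollary}

\begin{proof}
This empirical distribution is the image of $\nu_n$ under the continuous map
$x\mapsto\sqrt x$. The map fixes $1$ and carries a density $f(x)$ to
$2xf(x^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF14}
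G.~W. Anderson and B.~Farrell, \emph{Asymptotically liberating sequences of
random unitary matrices}, Adv. Math. \textbf{255} (2014), 381--413.

\bibitem{AGZ09}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni, \emph{An introduction to
random matrices}, Cambridge University Press, Cambridge, 2009.

\bibitem{BZ20}
A.~Basak and O.~Zeitouni, \emph{Outliers of random perturbations of Toeplitz
matrices with finite symbols}, Probab. Theory Related Fields \textbf{178}
(2020), 771--826.

\bibitem{BCG22}
C.~Bordenave, D.~Chafa\"i, and D.~Garc\'ia-Zelada, \emph{Convergence of the
spectral radius of a random matrix through its characteristic polynomial},
Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

\bibitem{Col05}
B.~Collins, \emph{Product of random projections, Jacobi ensembles and
universality problems arising from free probability}, Probab. Theory Related
Fields \textbf{133} (2005), 315--344.

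\bibitem{Far10}
B.~Farrell, \emph{Limiting empirical singular value distribution of
restrictions of unitary matrices}, arXiv preprint, March 2010. See also
J. Fourier Anal. Appl. \textbf{17} (2011), 733--753.

\bibitem{Haa97}
U.~Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free
non-commuting random variables}, Free probability theory, Fields Inst.
Commun., vol.~12, Amer. Math. Soc., 1997, pp.~127--148.

\bibitem{HZG17}
M.~Haikin, R.~Zamir, and M.~Gavish, \emph{Random subsets of structured
deterministic frames have MANOVA spectra}, Proc. Natl. Acad. Sci. USA
\textbf{114} (2017), E5024--E5033.

\bibitem{HS26}
Y.~Han and Z.~Song, \emph{A new second-moment method for spectral measures
of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547, 2026.

\bibitem{Kun23}
D.~Kunisky, \emph{Generic MANOVA limit theorems for products of
projections}, arXiv:2301.09543, 2023.

\bibitem{MMP21}
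M.~Magsino, D.~G. Mixon, and H.~Parshall, \emph{Kesten--McKay law for random
subensembles of Paley equiangular tight frames}, Constr. Approx. \textbf{53}
(2021), 381--402.

\bibitem{MP67}
V.~A. Mar\v{c}enko and L.~A. Pastur, \emph{Distribution of eigenvalues in
certain sets of random matrices}, Mat. Sb. (N.S.) \textbf{72 (114)} (1967),
507--536.

\bibitem{MSS22}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Finite free
convolutions of polynomials}, Probab. Theory Related Fields \textbf{182}
(2022), 807--848.

\bibitem{TCSV10}
A.~M. Tulino, G.~Caire, S.~Shamai, and S.~Verd\'u, \emph{Capacity of
channels with frequency-selective and time-selective fading}, IEEE Trans.
Inform. Theory \textbf{56} (2010), 1187--1215.

\bibitem{TV04}
A.~M. Tulino and S.~Verd\'u, \emph{Random matrix theory and wireless
communications}, Found. Trends Commun. Inf. Theory \textbf{1} (2004),
1--182.

\bibitem{Wac80}
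K.~W. Wachter, \emph{The limiting empirical measure of multiple discriminant
ratios}, Ann. Statist. \textbf{8} (1980), 937--957.

\bibitem{Wig55}
E.~P. Wigner, \emph{Characteristic vectors of bordered matrices with
infinite dimensions}, Ann. of Math. (2) \textbf{62} (1955), 548--564.

\end{thebibliography}

\end{document}
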